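\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb R}\def\T{\mathbb T}\def\X{\mathbb X}
\def\E{\mathbb E}\def\bE{\mathbf E}
\def\fK{\mathfrak K}\def\fe{\mathfrak e}
\def\cO{\mathcal O}\def\cJ{\mathcal J}\def\cE{\mathcal E}
\def\cY{\mathcal Y}\def\cH{\mathcal H}
\def\Var{\operatorname{Var}}\def\Cov{\operatorname{Cov}}

\title[Sharp Rates of Convergence to KPZ]{Sharp Moment, Uniform and Weak Rates of Convergence to the KPZ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerencs\'er, Hsu and Steele showed that the solution of the KPZ equation with noise mollified at scale $\eps$ converges at rate $\eps^{1/2}$. Their result holds in probability, in H\"older spaces of negative order, on the torus and for bounded times. We prove that this rate holds pointwise and in all moments, on the line and on the torus, for every smooth compactly supported mollifier and for initial data as rough as the narrow wedge. We identify the limit of the rescaled error explicitly. In the uniform norm the error is asymptotic to an explicit multiple of $\sqrt{\eps\log(1/\eps)}$, and the weak error is of order $\eps$. On the torus we also remove the restriction to bounded times: at time $t\ge1$ the error has mean $O(\eps t)$, fluctuations $O(\sqrt{\eps t})$ and spatial increments $O(\sqrt\eps)$.
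\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of singular SPDEs are constructed as limits of renormalised equations with smooth noise \cite{H14,GIP}. The pathwise theories bound the error by a distance between enhanced noises times a random constant, whose integrability they do not control. They therefore give rates in probability on bounded time intervals. In this paper we determine, for the KPZ equation, the size of the error in moments, in the uniform norm and in law, and we control its growth in time.

Let $\X$ be $\R$ or $\T=\R/\mathbb Z$, and let $\xi$ be white noise on $\R\times\X$. Objects on $\T$ are regarded as periodic objects on $\R$. The KPZ equation reads formally
\[
(\partial_t-\partial_x^2)h=(\partial_xh)^2+\xi-\infty,\qquad e^{h(0,\cdot)}=u_0 .
\]
We allow $u_0$ to be any non-zero positive measure with $\int_\R e^{-a|y|}u_0(dy)<\infty$ for some $a>0$. The Cole--Hopf solution \cite{BG} is
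\[
h=\log Z,\qquad Z(z)=\int_\R Z(z,(0,y))\,u_0(dy),
\]
where $Z(z,z')$ is the fundamental solution of the It\^o equation $(\partial_t-\partial_x^2)Z=Z\xi$.

Let $\rho\in C_c^\infty(\R^2)$ have integral $1$. No sign or symmetry condition is imposed. Put $\rho_\eps(t,x)=\eps^{-3}\rho(\eps^{-2}t,\eps^{-1}x)$ and $\xi_\eps=\rho_\eps*\xi$, and consider
\begin{equation}\label{eq:approx}
(\partial_t-\partial_x^2)h_\eps=(\partial_xh_\eps)^2+2v\,\partial_xh_\eps+\xi_\eps-C_\eps,\qquad e^{h_\eps(0,\cdot)}=u_0 .
\end{equation}
The constants $v$ and $C_\eps=c_0\eps^{-1}+c_1$ are given in \eqref{eq:constants}, and $v=0$ if $\rho$ is even in $x$.

The convergence $h_\eps\to h$ goes back to Hairer \cite{H13,H14}. The best quantitative result we know of is \cite[Theorem 1.1]{GHS}. It assumes that $\X=\T$, that $\rho$ is non-negative and symmetric, and that $h(0,\cdot)$ is H\"older continuous. It states that $\eps^{-1/2}(h_\eps-h)$ is bounded in probability in $C^{-\kappa}([0,T]\times\T)$ for all $\kappa>0$, and converges in law to the solution of a linear SPDE driven by new white noise.

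To state our results, fix $T>0$. Let $K$ be the heat kernel multiplied by a smooth cutoff in time which equals $1$ up to time $T$. The field
\[
Y_\eps=K*(\xi_\eps-\xi)
\]
is the error for the linear equation. Define the positive constants
\[
\sigma^2=\frac1{(2\pi)^2}\int_{\R^2}\frac{|1-\widehat\rho(\omega,k)|^2}{\omega^2+k^4}\,d\omega\,dk,\qquad
c^2=\frac2{(2\pi)^2}\int_{\R^2}\frac{k^4(1-|\widehat\rho(\omega,k)|^2)^2}{(\omega^2+k^4)^2}\,d\omega\,dk .
\]
Let $\tilde\xi$ be a white noise on $\R\times\X$, and attach a standard Gaussian $N_y$ to each atom $y\in\X$ of $u_0$. These are taken independent of each other and of $\xi$. With $D$ the Malliavin derivative, set
\begin{equation}\label{eq:w}
w(z)=c\,\tilde\xi(Dh(z))+\sigma\sum_{y\in\R}\frac{Z(z,(0,y))\,u_0(\{y\})}{Z(z)}\,N_y .
\end{equation}
Here $Dh(z)$ is the space-time density of the continuum directed polymer \cite{AKQ} ending at $z$. The coefficient of $N_y$ in the sum is the probability that this polymer starts at $y$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. All bounds are for sufficiently small $\eps$.

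\begin{theorem}\label{thm:main}
Let $\fK=[t_0,T]\times[-L,L]$ with $0<t_0<T$ and $L>0$, and let $1\le p<\infty$.
\begin{enumerate}
\item[(i)] One has $\sup_{z\in\fK}\|h_\eps(z)-h(z)\|_p\lesssim\eps^{1/2}$. If $u_0=e^{\psi(y)}dy$ with $\psi$ measurable and $|\psi(y)|\lesssim1+|y|$, this also holds for $t_0=0$.
\item[(ii)] The field $\eps^{-1/2}(h_\eps-h-Y_\eps)$ is bounded in $L^p(\Omega;C(\fK))$ and converges stably in law in $C(\fK)$ to $w$. Jointly with this, the values of $\eps^{-1/2}Y_\eps$ at finitely many distinct points of $(0,T]\times\X$ converge to independent $\mathcal N(0,\sigma^2)$ variables, independent of $(\xi,w)$. In particular, for $z\in\fK$,
\begin{equation}\label{eq:second}
\lim_{\eps\to0}\eps^{-1}\E|h_\eps(z)-h(z)|^2=\sigma^2+\E\,w(z)^2 .
\end{equation}
\item[(iii)] In $L^p(\Omega)$,
\[
\lim_{\eps\to0}\frac{\sup_{z\in\fK}|h_\eps(z)-h(z)|}{\sqrt{\eps\log(1/\eps)}}=\sqrt6\,\sigma .
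\]
\end{enumerate}
\end{theorem}

The laws converge at twice the strong rate.

\begin{theorem}\label{thm:weak}
Let $\fK$ be as above, and let $\mu_1,\dots,\mu_k$ be signed measures on $\fK$ of total variation at most $1$. Let $f\in C^2(\R^k)$ have second derivatives of at most exponential growth. Then, uniformly in the $\mu_i$,
\[
\big|\E f(\mu_1(h_\eps),\dots,\mu_k(h_\eps))-\E f(\mu_1(h),\dots,\mu_k(h))\big|\lesssim\eps .
\]
If $\rho\ge0$, $h(0,\cdot)=0$ and $T\ge2t_0$, then no choice of $C_\eps$ makes the left-hand side $o(\eps)$ for all such $f$ and $\mu_i$.
\end{theorem}

On the torus the time horizon can be removed.

\begin{theorem}\label{thm:long}
Let $\X=\T$, $1\le p<\infty$ and $\fe_\eps=h_\eps-h$. There are $C,\eps_0>0$, depending only on $\rho$ and $p$, such that for all $\eps\le\eps_0$, all $u_0$, all $t\ge1$ and all $x,x'\in\T$,
\begin{gather*}
|\E\,\fe_\eps(t,x)|\le C\eps t,\qquad \|\fe_\eps(t,x)-\E\,\fe_\eps(t,x)\|_p\le C\sqrt{\eps t},\\
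\|\fe_\eps(t,x)-\fe_\eps(t,x')\|_p\le C\sqrt\eps .
\end{gather*}
\end{theorem}

Thus the height is well approximated for all $t\ll1/\eps$, and the shape of the interface is well approximated for all times. The order $\sqrt{\eps t}$ is optimal. Indeed $\langle Dh(t,x),\mathbf 1_{[0,t]\times\T}\rangle=t$, so $\|Dh(t,x)\|_{L^2}^2\ge t$, and Theorem~\ref{thm:main}(ii) gives $\lim_{\eps\to0}\eps^{-1}\Var\fe_\eps(t,x)\ge c^2t$. We do not prove that the bound $\eps t$ on the mean is optimal, and we have no analogue of Theorem~\ref{thm:long} on the line.

\begin{remark}
Consider the setting of \cite{GHS}. Since $L^q$ embeds into the parabolic space $C^{-3/q}$, Theorem~\ref{thm:main}(i) upgrades their bound in probability to a bound on all moments. The field $\eps^{-1/2}Y_\eps$ is bounded in every $L^q$ and tends to zero as a distribution, so it is invisible in $C^{-\kappa}$. Part (ii) therefore also recovers their convergence in law. Their BPHZ constants $\bar C_\eps$ change $h_\eps$ by $(C_\eps-\bar C_\eps)t$. Both limit laws are symmetric, so comparing the two theorems gives $C_\eps-\bar C_\eps=\mathrm{const}+o(\eps^{1/2})$. Hence Theorem~\ref{thm:main} holds in their normalisation too, and \eqref{eq:w} gives the law of their limit. None of our proofs uses \cite{GHS}.
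\end{remark}

\subsection{Related Techniques}
Wong--Zakai theorems for the stochastic heat equation were proved with regularity structures in \cite{HP,HL}. The need for a transport term in the absence of symmetry is known from \cite{HS}. The idea of splitting off the linear error, and the fact that a new white noise emerges from the second chaos, are due in this problem to \cite{GHS}; see also \cite{H25}. Unlike the method of \cite{GHS}, ours is tied to the Cole--Hopf transform. For related questions about numerical schemes for It\^o SPDEs, see \cite{DG,HJW}.

The closest work in method is that of Gu and Tsai \cite{GT}. They prove pointwise $L^p$ convergence of $e^{h_\eps}$ on the line, without a rate. We take from them the Feynman--Kac representation and the use of the Clark--Ocone formula to identify $C_\eps$. Our negative moments come from Talagrand's concentration argument, as applied to polymers in \cite{CH,MF}. The Doeblin argument behind Theorem~\ref{thm:long} goes back to Sinai, and was used for KPZ in \cite{GK}; see also \cite{Ros}.

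\subsection{Strategy of Proof}
The chaos kernels of $Z$ are products of heat kernels. Those of $Z_\eps=e^{h_\eps}$ differ in two ways: they carry a weight coming from a self-interaction of the Brownian path, and they are mollified. In Section~\ref{sec:FK} we show that the weight is $1+O(\eps)$, even when the path is pinned at many points. The whole error of order $\eps^{1/2}$ is therefore due to mollifying explicit kernels.

Displacing one heat kernel by $\eps$ costs $\eps^{1/2}$ in $L^2$, so to leading order only one kernel is affected. This expansion is carried out in Section~\ref{sec:bounds}. The kernel at the final point produces $Y_\eps$, the kernel at the initial point produces the $N_y$, and the others produce $\tilde\xi$. We identify these limits in Section~\ref{sec:noise} and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.

In Section~\ref{sec:weak} we add small independent Gaussian fields to $\xi_\eps$ and to $\xi$, so that the two sums have the same law. The resulting changes in the solutions are of size $\eps^{1/2}$, but are conditionally centred up to $O(\eps)$. This gives Theorem~\ref{thm:weak}. In Section~\ref{sec:long} we combine the estimates for unit time intervals with decay of correlations along the polymer.

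\subsection{Notations and Conventions}
We write $z=(t,x)$, $|z|=|t|^{1/2}+|x|$, $\check f(z)=f(-z)$, $\Delta_bf=f(\cdot+b)-f$ and $\widehat f(\omega,k)=\int e^{-i(\omega t+kx)}f$. The heat kernel is $P(t,x)=\mathbf 1_{t>0}(4\pi t)^{-1/2}e^{-x^2/4t}$, and $\bar P=e^{x^2/8t}P$. We take $0\le K\le P$. By rescaling $\eps$, we assume that $\rho$ is supported in $[-\frac12,\frac12]^2$. We set $R=\rho*\check\rho$, and fix a smooth even probability density $\varphi$ supported in $[-1,1]^2$. Both are rescaled in the same way as $\rho$.

For a function $g$ of one or several points of $\R^2$, let $g^\circ$ be its periodisation in all space variables if $\X=\T$, and let $g^\circ=g$ otherwise. In this way we regard $g$ as an element of a tensor power of $H=L^2(\R\times\X)$. We write $I_n(g)$ for the multiple Wiener--It\^o integral of $g^\circ$. With $Sf=\check\rho_\eps*f$ one has $\xi_\eps(f)=\xi(Sf)$.

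Let $F$ be a real or $H$-valued random variable with chaos components $F_n$. We write
\begin{align*}
F=\cO(\delta)&\quad\text{if }\|F_n\|_2\le C_\lambda\lambda^{-n}\delta\text{ for all }n\ge0\text{ and }\lambda\ge1,\\
F=O_p(\delta)&\quad\text{if }\|F\|_p\le C_p\delta\text{ for all }p<\infty .
\end{align*}
If $F=\cO(\delta)$, then $DF=\cO(\delta)$, and $F=O_p(\delta)$ by hypercontractivity. Constants never depend on $\eps$ or $n$.

Stable convergence $F_\eps\to F$ means that $\E[Gf(F_\eps)]\to\E[Gf(F)]$ for all bounded continuous $f$ and all bounded $\xi$-measurable $G$. We use basic Malliavin calculus \cite{Nua} and the classical Gaussian inequalities \cite{Led,AT}. We also use the fourth moment theorem \cite{NP,PT}: a vector whose components lie in fixed Wiener chaoses converges in law to a centred Gaussian vector if its covariance matrix converges and the fourth cumulant of each component tends to zero.

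\section{Reformulating the Equation via the Feynman--Kac Formula}\label{sec:FK}

Let $B$ be a two-sided Brownian motion with generator $\partial_x^2$, with expectation $\bE$. Let $\mathcal F_r$ be generated by its increments before time $r$. We set
\[
\cY=\iint_{u<0<s}\bE\big[\partial_xR(s-u,B_s-B_u)\,\big|\,\mathcal F_0\big]\,du\,ds
\]
and
\begin{equation}\label{eq:constants}
v=\bE\,\cY,\qquad c_0=\int_{\R^2}RP,\qquad c_1=\Var\cY-v^2,\qquad C_\eps=c_0\eps^{-1}+c_1 .
\end{equation}

Let $z=(t,x)$ and $z'=(0,y)$, and let $\bE^{z',z}$ refer to the Brownian bridge from $z'$ to $z$. The fundamental solution of $(\partial_t-\partial_x^2-2v\partial_x)Z_\eps=(\xi_\eps-C_\eps)Z_\eps$ is
\begin{equation}\label{eq:FK}
Z_\eps(z,z')=P(z-z')\,e^{-v(x-y)-(v^2+C_\eps)t}\;\bE^{z',z}\exp\int_0^t\xi_\eps(s,B_s)\,ds .
\end{equation}
By the solution of \eqref{eq:approx} we mean $h_\eps=\log Z_\eps$, where $Z_\eps(z)=\int Z_\eps(z,(0,y))\,u_0(dy)$. On the torus with continuous data this is the classical solution. Other starting times are obtained by translation.

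Define
\[
X=X_t(B)=\iint_{0<u<s<t}R_\eps^\circ(s-u,B_s-B_u)\,du\,ds-v(B_t-B_0)-(v^2+C_\eps)t .
\]
With the convention $z_0=z$ and $z_{n+1}=z'$, put
\[
g_n(z_1,\dots,z_n)=\prod_{j=0}^nP(z_j-z_{j+1}),\qquad
\cE_n=\bE\big[e^X\,\big|\,B_{t_j}=x_j,\ 0\le j\le n+1\big].
\]
For a fixed path, the exponent in \eqref{eq:FK} is Gaussian, and half its variance is the double integral in $X$. Expanding the Wick exponential and then averaging over the path gives the second of the formulas
\begin{equation}\label{eq:chaos}
Z(z,z')=\sum_{n\ge0}I_n(g_n),\qquad Z_\eps(z,z')=\sum_{n\ge0}I_n\big(S^{\otimes n}(g_n\cE_n)\big).
\end{equation}
The first is the usual chaos expansion. We will compare both with
\[
U_\eps(z,z')=\sum_{n\ge0}I_n(S^{\otimes n}g_n).
\]

\begin{lemma}\label{lem:bridge}
Uniformly in $t\in(0,T]$, one has $\bE e^X=1+O(\eps)$ and $\bE e^{pX}\le C_p$. Moreover, for all $n\ge0$,
\[
g_n\,|\cE_n-1|\le C^{n+1}\eps\prod_{j=0}^n\bar P(z_j-z_{j+1}).
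\]
\end{lemma}

\begin{proof}
\emph{Step 1: derivatives of $X$.} The derivative of $X$ in the direction of a Cameron--Martin path $\ell$ is $\int_0^tX'_r\dot\ell_r\,dr$, where
\[
X'_r=\iint_{0<u<r<s<t}\partial_xR_\eps^\circ(s-u,B_s-B_u)\,du\,ds-v .
\]
The integrand is $O(\eps^{-4})$ and vanishes unless $s-u\le\eps^2$. Hence $|X'_r|\le C$. The second derivative in the direction $\ell$ is bounded by
\[
C\eps^{-5}\iint_{0<s-u<\eps^2}|\ell_s-\ell_u|^2\,du\,ds\le C\eps\|\dot\ell\|^2,
\]
where $\|\cdot\|$ is the norm of $L^2(0,t)$. Consequently
\begin{equation}\label{eq:hess}
\|X'(B+\ell)-X'(B)\|\le C\eps\|\dot\ell\| .
\end{equation}
Put $\cY_r=\bE[X'_r|\mathcal F_r]$. If $\X=\R$ and $\eps^2\le r\le t-\eps^2$, then $\cY_r$ has the law of $\cY-v$ by scaling. On the torus, periodisation matters only when $|B_s-B_u|\ge\frac12$ with $s-u\le\eps^2$. It therefore changes $X$ and $\cY_r$ by $O(e^{-1/\eps})$ in $L^2$, which is negligible below.

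\emph{Step 2: the free path.} By the Clark--Ocone formula,
\[
e^X=\mathcal M\exp\Big(\bE X+\int_0^t\cY_r^2\,dr\Big),\qquad
\mathcal M=\exp\Big(\int_0^t\cY_r\,dB_r-\int_0^t\cY_r^2\,dr\Big).
\]
Since $\cY_r$ is bounded, $\mathcal M$ has mean one and bounded moments. Since $\cY_r$ depends only on the increments in $[r-\eps^2,r]$, the integral $\int_0^t\cY_r^2\,dr$ has variance $O(\eps^2)$. Its mean is $t\Var\cY+O(\eps^2)$. By scaling, the double integral in $X$ has mean $c_0t/\eps+O(\eps)$, so $\bE X=-t\Var\cY+O(\eps)$. Thus $\bE X+\int_0^t\cY_r^2\,dr$ is bounded and is $O(\eps)$ in $L^2$. The first two claims follow.

\emph{Step 3: the pinned path.} Write $z_j-z_{j+1}=(\tau_j,\chi_j)$, $J_j=(t_{j+1},t_j)$ and $\Sigma=\sum_j\chi_j^2/\tau_j$. Let $\Pi$ be the orthogonal projection of $L^2(0,t)$ onto the functions that are constant on each $J_j$. Then $\Pi\dot B$ makes sense as the slope of the linear interpolation of $B$. Define $\ell$ by $\dot\ell=\chi_j/\tau_j-\Pi\dot B$ on $J_j$. The path $B+\ell$ has the increments of the pinned path, so $\cE_n=\bE e^{X(B+\ell)}$.

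Let $G=\|\Pi\dot B\|+\eps^{-1}\|\Pi X'\|$. By \eqref{eq:hess}, $G$ is $C$-Lipschitz in Cameron--Martin directions. Next, $\|\Pi X'\|^2$ is the sum of the squares of the $n+1$ variables $\tau_j^{-1/2}\int_{J_j}X'_r\,dr$. Each has variance $O(\eps^2)$, by \eqref{eq:hess} and the Gaussian Poincar\'e inequality. Each has mean $O(\eps)$, by Step 1 and the inequality $\tau_j^{-1/2}(\tau_j\wedge\eps^2)\le\eps$. Hence $\bE G^2\le C(n+1)$. Gaussian concentration then gives $\bE e^{\delta G^2}\le C^{n+1}$ for some fixed $\delta>0$.

Since $\dot\ell=\Pi\dot\ell$ and $\|\dot\ell\|\le\Sigma^{1/2}+G$, Taylor's formula yields
\[
|X(B+\ell)-X(B)|\le\|\Pi X'\|\,\|\dot\ell\|+C\eps\|\dot\ell\|^2\le C\eps(\Sigma+G^2).
\]
For small $\eps$, Step 2 and the Cauchy--Schwarz inequality now give
\[
|\cE_n-\bE e^X|\le C\eps\,\bE\big[e^X(\Sigma+G^2)e^{C\eps(\Sigma+G^2)}\big]\le C^{n+1}\eps\,e^{\Sigma/8}.
\]
Finally, $g_ne^{\Sigma/8}=\prod_j\bar P(z_j-z_{j+1})$.
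\end{proof}

\section{Uniform Bounds and Expansion of the Error}\label{sec:bounds}

Unless stated otherwise, in this section $z=(t,x)$ with $t\in[t_0,T]$, $z'=(0,y)$, and
\[
\varpi=e^{-a|x-y|}.
\]
All bounds are uniform in these points. Since $\int\varpi\,u_0(dy)\lesssim e^{a|x|}$, each bound on $Z(z,z')$ gives one on $Z(z)$. As $t\le T$, we may and do replace $P$ by $K$ in $g_n$.

\subsection{Bounds on Chain Kernels}
Set
\[
\|g\|_*^2=\int g(z_1,\dots,z_n)^2\prod_{j=0}^ne^{2|x_j-x_{j+1}|}\,dz_1\cdots dz_n .
\]
Mollification destroys the time ordering of $g_n$. The next lemma avoids the loss of a factor $\sqrt{n!}$.

\begin{lemma}\label{lem:blocks}
Suppose that the variables of $g$ are divided into $k$ blocks, and that $g$ vanishes unless the times decrease within each block. Let $S_A$ apply $S$ to each variable in a union $A$ of blocks. Then $\|I_n(S_Ag)\|_2\le(Ck)^{n/2}\|g\|_*$.
\end{lemma}

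\begin{proof}
Let $n_1,\dots,n_k$ be the sizes of the blocks. Symmetrisation within blocks commutes with $S_A$. It divides the squared norm of $g^\circ$ by $\prod_in_i!$, because the permuted kernels have disjoint supports. Full symmetrisation can only decrease the norm further. Therefore
\[
\|I_n(S_Ag)\|_2^2\le\frac{n!}{\prod_in_i!}\|\rho\|_{L^1}^{2n}\|g^\circ\|_{H^{\otimes n}}^2\le k^n\|\rho\|_{L^1}^{2n}\|g^\circ\|_{H^{\otimes n}}^2 .
\]
The periodisation of $\prod_{j<n}e^{-2|x_j-x_{j+1}|}$ is at most $C^n$. By Cauchy--Schwarz,
\begin{equation}\label{eq:per}
\|g^\circ\|_{H^{\otimes n}}^2\le C^n\|g\|_*^2,
\end{equation}
which concludes the proof.
\end{proof}

For a function $f$ supported in $\{t\ge-1\}$, put
\[
\|f\|_\sharp=\|e^{(a+1)|x|}f\|_{L^2(\R^2)}+\|e^{(a+1)|x|}f\,\mathbf 1_{t\ge t_0/6}\|_{L^\infty}.
\]

\begin{lemma}\label{lem:chain}
Let $g=\prod_{j=0}^nf_j(z_j-z_{j+1})$. Suppose that $|f_j|\le\bar P$, except for $j$ in a set $E$ of at most three exceptional indices, for which $f_j$ is supported in $\{t\ge-1\}$. Then for every $\lambda\ge1$,
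\[
\|g\|_*\le C_\lambda\lambda^{-n}\varpi\prod_{j\in E}\|f_j\|_\sharp .
\]
\end{lemma}

\begin{proof}
For $m>0$ let $F_j(\tau,\chi)=(e^{-m\tau+(a+1)|\chi|}f_j(\tau,\chi))^2$. Since $\sum_j|x_j-x_{j+1}|\ge|x-y|$,
\[
\|g\|_*^2\le e^{2mT}\varpi^2\,(F_0*\dots*F_n)(z-z').
\]
In this convolution the time increments add up to $t\ge t_0$. So either an exceptional increment is at least $t_0/6$, or another increment is at least $t_0/(2n+2)$. We bound the corresponding factor in $L^\infty$ and the remaining factors in $L^1$. An exceptional factor contributes at most $e^{2m}\|f_j\|_\sharp^2$ in either case. For large $m$, any other factor contributes at most $C(n+1)$ in $L^\infty$, and at most $\delta_m=C\int_0^\infty\tau^{-1/2}e^{-m\tau}d\tau\le1$ in $L^1$. Thus
\[
\|g\|_*^2\le C_m(n+1)^2\delta_m^{\,n-3}\varpi^2\prod_{j\in E}\|f_j\|_\sharp^2,
\]
and $\delta_m\to0$ as $m\to\infty$.
\end{proof}

For every $A>0$ and $|b|\le1$, the usual heat kernel estimates give
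\begin{equation}\label{eq:K}
K(\zeta)\lesssim|\zeta|^{-1}e^{-A|\zeta|},\qquad
|\Delta_bK(\zeta)|\lesssim|b|\,|\zeta|^{-2}e^{-A|\zeta|}\quad\text{if }|\zeta|\ge2|b| .
\end{equation}
Parabolic balls of radius $r$ have volume of order $r^3$. Hence, for $|b|\le b_*:=(1\wedge\sqrt{t_0})/6$,
\begin{equation}\label{eq:DK}
\|K(\cdot+b)\|_\sharp\lesssim1,\qquad\|\Delta_bK\|_\sharp\lesssim|b|^{1/2},\qquad\|\Delta_bK\|_{L^1}\lesssim|b| .
\end{equation}
Define
\[
\Theta^+=\rho_\eps*K-K,\qquad\Theta^0=R_\eps*K-K,\qquad\Theta^-=\check\rho_\eps*K-K .
\]
Each of these is an integral of $\Delta_bK$ over $|b|\le2\eps$, against a measure of bounded total variation. So each satisfies
\begin{equation}\label{eq:Theta}
\|\Theta\|_\sharp\lesssim\eps^{1/2},\qquad\|\Theta\|_{L^1}\lesssim\eps,\qquad
\int_{|\zeta|\ge r}e^{A|\zeta|}\Theta(\zeta)^2\,d\zeta\lesssim\frac{\eps^2}r\quad(r\ge4\eps).
\end{equation}

\begin{lemma}\label{lem:Z}
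One has $Z(z,z')=\cO(\varpi)$. For $|b|\le b_*$,
\[
Z(z+b,z')-Z(z,z')=\cO(|b|^{1/2}\varpi),\qquad\Delta_bDZ(z,z')=\cO(|b|^{1/2}\varpi).
\]
In the first bound $z+b$ has time at most $T$. In the second, $\Delta_b$ acts on $H$.
\end{lemma}

\begin{proof}
The first two claims follow from Lemmas~\ref{lem:blocks} and~\ref{lem:chain}, taking $f_0=\Delta_bK$ for the second. For the last, $DI_n(g_n)$ is a sum of $n$ terms, in the $j$th of which the variable $z_j$ is left free. The increment of $g_n$ in $z_j$ is a sum of two chains. Each has one factor $\Delta_{\pm b}K$ and at most one shifted factor $K$. This increment is still time ordered in the other $n-1$ variables. The norm of the $j$th term in $L^2(\Omega;H)$ is thus the $H^{\otimes n}$ norm of the increment. We conclude by \eqref{eq:per}, Lemma~\ref{lem:chain} and \eqref{eq:DK}.
\end{proof}

\subsection{Expansion of the Error}
Note that $Y_\eps(z)=\xi(\Theta^+(z-\cdot))$, and put $Y_\eps^*(z')=\xi(\Theta^-(\cdot-z'))$. Define a linear operator by
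\[
\cJ_\eps I_n(f)=\sum_{j=1}^nI_{n+1}\big(f(z_1,\dots,z_n)\,\Theta^0(z_j-z_{n+1})\big).
\]
The right-hand side depends only on the symmetrisation of $f^\circ$. For symmetric $f$ one sees that $\|\cJ_\eps I_n(f)\|_2\le n\sqrt{n+1}\,\|\Theta^0\|_H\|I_n(f)\|_2$. In particular,
\begin{equation}\label{eq:J}
F=\cO(\delta)\quad\Longrightarrow\quad\cJ_\eps F=\cO(\eps^{1/2}\delta).
\end{equation}

\begin{prop}\label{prop:expansion}
With $Z$, $Z_\eps$ and $U_\eps$ evaluated at $(z,z')$, one has
\begin{gather}
Z_\eps-U_\eps=\cO(\eps\varpi),\qquad Z_\eps-Z=\cO(\eps^{1/2}\varpi),\label{eq:rough}\\
Z_\eps-Z=Z\,\big(Y_\eps(z)+Y_\eps^*(z')\big)+\cJ_\eps Z+O_p(\eps^{5/8}\varpi).\label{eq:expansion}
\end{gather}
\end{prop}

\begin{proof}
The first bound follows from \eqref{eq:chaos} and Lemmas~\ref{lem:bridge}, \ref{lem:blocks} and~\ref{lem:chain}. It remains to study $U_\eps-Z$.

\emph{Step 1: only one kernel is affected.} For $b_1,\dots,b_n\in\R^2$ and $b_0=b_{n+1}=0$, write
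\[
K_j=K(z_j-z_{j+1}),\qquad K_j^b=K(z_j+b_j-z_{j+1}-b_{j+1}),\qquad\delta_j=K_j^b-K_j .
\]
Then $S^{\otimes n}g_n$ is the integral of $\prod_jK_j^b$ against $\prod_l\rho_\eps(b_l)\,db_l$. Expand $\prod_j(K_j+\delta_j)$, and group the terms according to the two largest indices that carry a $\delta$. This gives
\begin{equation}\label{eq:tele}
\prod_jK_j^b=g_n+\sum_j\delta_j\prod_{l\ne j}K_l+\sum_{i<j}\delta_i\delta_j\prod_{l<i}K_l^b\prod_{l>i,\ l\ne j}K_l .
\end{equation}
In the term $(i,j)$, first integrate over $b_1,\dots,b_{i-1}$. The result is $S_{\{1,\dots,i-1\}}$ applied to a chain. Its exceptional factors are $\delta_i$, $\delta_j$ and, if $i\ge1$, $K(z_{i-1}-z_i-b_i)$. This chain is time ordered within each of the four blocks
\[
\{l<i\},\qquad\{l=i\},\qquad\{i<l\le j\},\qquad\{l>j\}.
\]
Apply Lemmas~\ref{lem:blocks} and~\ref{lem:chain} with \eqref{eq:DK}, integrate over the remaining $b_l$, and sum over the at most $(n+1)^2$ pairs. The last sum in \eqref{eq:tele} then contributes $\cO(\eps\varpi)$ to $U_\eps$.

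For $n\ge1$, the $j$th term of the middle sum integrates to $g_n$ with its $j$th factor replaced by a function $\Theta$. This function is $\Theta^+$ if $j=0$, $\Theta^0$ if $0<j<n$, and $\Theta^-$ if $j=n$. The same two lemmas show that these terms contribute $\cO(\eps^{1/2}\varpi)$. This proves \eqref{eq:rough}.

\emph{Step 2: removing the short edge from the chain.} In the $j$th term we make the replacement
\begin{align*}
\Theta(z_j-z_{j+1})K(z_{j+1}-z_{j+2})&\ \longrightarrow\ \Theta(z_j-z_{j+1})K(z_j-z_{j+2})&&(j<n),\\
K(z_{n-1}-z_n)\Theta(z_n-z')&\ \longrightarrow\ K(z_{n-1}-z')\Theta(z_n-z')&&(j=n).
\end{align*}
Use the argument $\zeta$ of $\Theta$ as a variable in place of $z_{j+1}$, or of $z_n$ if $j=n$. For fixed $\zeta$, the error is $\Theta(\zeta)$ times a chain in $n-1$ variables whose only exceptional factor is $\Delta_{-\zeta}K$. By Lemma~\ref{lem:chain}, the part of the error with $|\zeta|\le b_*$ has squared $*$-norm at most
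\[
C_\lambda\lambda^{-2n}\varpi^2\int e^{4|\zeta|}\Theta(\zeta)^2|\zeta|\,d\zeta\lesssim C_\lambda\lambda^{-2n}\varpi^2\eps^{3/2}.
\]
Here we split the integral at $|\zeta|=\eps^{1/2}$ and used \eqref{eq:Theta}. For $|\zeta|>b_*$ we estimate the old and the new kernel separately. Since $\|\Theta\mathbf 1_{|\zeta|>b_*}\|_\sharp\lesssim\eps$ by \eqref{eq:K}, Lemma~\ref{lem:chain} and \eqref{eq:Theta} bound the $*$-norm of each by $C_\lambda\lambda^{-n}\varpi\eps$.

All these kernels are ordered within three blocks: the replaced variable, those before it, and those after it. By Lemma~\ref{lem:blocks}, the total error is $\cO(\eps^{3/4}\varpi)$. Summing the new kernels over $j$ and $n$, and writing $\diamond$ for the Wick product, we obtain
\[
Z_\eps-Z=Z\diamond Y_\eps(z)+\cJ_\eps Z+Z\diamond Y_\eps^*(z')+\cO(\eps^{3/4}\varpi).
\]

\emph{Step 3: removing the Wick products.} Let $\theta$ be $\Theta^+(z-\cdot)$ or $\Theta^-(\cdot-z')$. Recall that $Z\diamond\xi(\theta)=Z\xi(\theta)-\langle DZ,\theta\rangle_H$. For small $\delta$, write
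\[
\langle DZ,\theta\rangle_H=\langle DZ-\varphi_\delta*DZ,\theta\rangle_H+\langle DZ,\varphi_\delta*\theta\rangle_H .
\]
By Lemma~\ref{lem:Z} and \eqref{eq:Theta}, the first term is $O_p(\delta^{1/2}\eps^{1/2}\varpi)$. By Young's inequality, the second is $O_p(\delta^{-3/2}\eps\varpi)$. Taking $\delta=\eps^{1/4}$ proves \eqref{eq:expansion}.
\end{proof}

\begin{lemma}\label{lem:layer}
If $u_0$ has a density bounded by $Ce^{a|y|}$, then $Z(z)=\cO(e^{a|x|})$ and $Z_\eps(z)-Z(z)=\cO(\eps^{1/2}e^{a|x|})$, uniformly in $t\in(0,T]$.
\end{lemma}

\begin{proof}
After integration against $u_0$, the last factor of $g_n$ becomes $u(z_n)$, where
\[
u(s,y)=\int K(s,y-y')\,u_0(dy')\lesssim e^{a|y|}.
\]
Drop the weight with index $n$ from $\|\cdot\|_*$; it was not used in Lemma~\ref{lem:blocks}. We argue as in Lemma~\ref{lem:chain}, but now bound the last factor by $Ce^{a|x|}\prod_{j<n}e^{a|x_j-x_{j+1}|}$, and all the functions $F_j$ with $j<n$ in $L^1$. This needs no lower bound on $t$. It gives the bound on $Z$ and, by Lemma~\ref{lem:bridge}, $Z_\eps-U_\eps=\cO(\eps e^{a|x|})$.

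For $U_\eps-Z$ we use
\[
\prod_jK_j^b-\prod_jK_j=\sum_j\delta_j\prod_{l<j}K_l^b\prod_{l>j}K_l,
\]
where now $K_n=u(z_n)$ and $K_n^b=u(z_n+b_n)$. As in Step 1 above, the $j$th term is $S_{\{1,\dots,j-1\}}$ applied to a chain with three blocks and at most one shifted factor. If $j<n$, the weighted $L^2$ norm of $\delta_j$ supplies the factor $\eps^{1/2}$. If $j=n$, then \eqref{eq:K} gives
\[
|\Delta_{b_n}u(s,y)|^2\lesssim e^{2a|y|}\,(1\wedge\eps^2|s|^{-1})\,\mathbf 1_{s\ge-\eps^2}.
\]
We integrate this in $z_n$ against the weighted square of the preceding heat kernel. In the squared norm this gives the factor
\[
\sup_{r>-\eps^2}\int_{-\eps^2}^r(r-s)^{-1/2}(1\wedge\eps^2|s|^{-1})\,ds\lesssim\eps,
\]
as required.
\end{proof}

\subsection{Negative Moments and Continuity}

\begin{lemma}\label{lem:neg}
On $\fK$, each of the fields $F\in\{Z_\eps,Z_\eps^{-1},Z,Z^{-1}\}$ satisfies
\begin{equation}\label{eq:reg}
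F(z)=O_p(1),\qquad F(z)-F(\bar z)=O_p(|z-\bar z|^{1/2}).
\end{equation}
The constants depend on $u_0$ only through an upper bound on $\int e^{-a|y|}u_0(dy)$ and a lower bound on $\inf_\fK\E Z$. For $u_0=e^{\psi(y)}dy$ as in Theorem~\ref{thm:main}(i), the first bound also holds with $t_0=0$.
\end{lemma}

\begin{proof}
We know that $Z_\eps(z)=\cO(1)$, and that $\E Z_\eps(z)\gtrsim1$ for small $\eps$. For $t_0=0$ this uses Lemma~\ref{lem:layer}, with $a$ large enough. By the Paley--Zygmund and Chebyshev inequalities, there are $M,\delta>0$ such that
\[
A=\{h_\eps(z)\ge-M,\ \|Dh_\eps(z)\|_H\le M\}
\]
has probability at least $\delta$. By \eqref{eq:FK} and H\"older's inequality, $h_\eps(z)$ is a convex function of $\xi$. Hence $h_\eps(z)\ge-M-Mr$ on the set $A+\{g\in H:\|g\|_H\le r\}$. By Borell's isoperimetric inequality, the complement of this set has probability at most $C_\delta e^{-r^2/4}$. Thus $Z_\eps^{-1}=O_p(1)$. By Fatou's lemma, $Z^{-1}=O_p(1)$ as well.

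By H\"older's inequality, it remains to bound the increments of $Z$ and $Z_\eps$. For $Z$ this is Lemma~\ref{lem:Z}. For $Z_\eps$ and $|z-\bar z|\ge\eps$, it follows from \eqref{eq:rough}.

Let $|z-\bar z|\le\eps$. Put $t_*=t-4\eps^2$, $P^v(s,y)=P(s,y+2vs)$ and $\Gamma=P^v(z-\cdot)-P^v(\bar z-\cdot)$. Duhamel's formula gives
\[
Z_\eps(z)-Z_\eps(\bar z)=\int_\R\Gamma(t_*,y)\big(Z_\eps(t_*,y)-Z_\eps(z)\big)\,dy+\int_{s>t_*}\Gamma\,(\xi_\eps-C_\eps)Z_\eps .
\]
We use the preceding bounds with $t_0/2$ in place of $t_0$. In the first integral, $|\Gamma(t_*,y)|\lesssim|z-\bar z|\eps^{-2}e^{-|x-y|/\eps}$, and the bracket is $O_p((\eps+|x-y|)^{1/2}e^{a|y|})$. In the second, $\int_{s>t_*}|\Gamma|e^{a|y|}\lesssim\eps|z-\bar z|$, and $(\xi_\eps-C_\eps)Z_\eps=O_p(\eps^{-3/2}e^{a|y|})$. Both integrals are therefore $O_p(\eps^{-1/2}|z-\bar z|)$, which suffices.
\end{proof}

By Kolmogorov's criterion, any field satisfying \eqref{eq:reg} has a continuous version whose supremum is $O_p(1)$. We always use these versions.

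\section{Convergence of the New Noises}\label{sec:noise}

\begin{prop}\label{prop:noise}
For $1\le i\le k$, let $F_i=\cO(1)$ be independent of $\eps$, let $J_i\subset\R$ be bounded intervals, and let $z_i$ be distinct points of $(0,T]\times\X$. Then, stably and jointly in $i$,
\[
\eps^{-1/2}\Big(\cJ_\eps F_i,\ \int_{J_i}Y_\eps^*(0,y)\,u_0(dy),\ Y_\eps(z_i)\Big)
\to\Big(c\,\tilde\xi(DF_i),\ \sigma\sum_{y\in J_i}u_0(\{y\})N_y,\ \sigma N_i'\Big).
\]
Here the $N_i'$ are standard Gaussians, independent of each other and of $(\xi,\tilde\xi,N)$.
\end{prop}

\begin{proof}
\emph{Step 1: the first chaos.} For small $\eps$, the function $\eps\Theta^+(\eps^2t,\eps x)$ agrees with $\rho*P-P$ on any fixed compact set. By the tail bound in \eqref{eq:Theta}, it converges to $\rho*P-P$ in $L^2(\R^2)$, and periodisation has no effect in the limit. The same holds for $\Theta^-$ and $\Theta^0$, with $\check\rho$ and $R$ in place of $\rho$. Since $\widehat P=(i\omega+k^2)^{-1}$, Plancherel's theorem gives
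\begin{equation}\label{eq:var}
\eps^{-1}\|\Theta^\pm\|_H^2\to\sigma^2,\qquad
\eps^{-1}\big(\|\Theta^0\|_H^2+\langle\Theta^0,\check\Theta^0\rangle_H\big)\to c^2 .
\end{equation}
Let $z,\bar z$ be at distance $d\ge8\eps$ in $\R\times\X$. Cutting both kernels at radius $d/2$ and using \eqref{eq:Theta}, we get
\begin{equation}\label{eq:decor}
\eps^{-1}|\E\,Y_\eps(z)Y_\eps(\bar z)|\lesssim(\eps/d)^{1/2}.
\end{equation}
The same holds with $Y_\eps^*$ in either place. By dominated convergence, the covariances of the second and third entries converge to the claimed values. Their covariances with $\xi(\phi)$, for $\phi\in C_c^\infty(\R\times\X)$, tend to zero because $\eps^{-1/2}\|\Theta^\pm\|_{L^1}\to0$.

\emph{Step 2: the second chaos.} We have $\cJ_\eps\xi(\phi)=I_2(q_\phi)$, where $q_\phi(z,\bar z)=\phi(z)\Theta^0(z-\bar z)$. For a second test function $\phi'$, and with $\Theta^0$ periodised if $\X=\T$,
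\[
\E\,I_2(q_\phi)I_2(q_{\phi'})=\iint\phi(z)\Theta^0(z-\bar z)\big[\phi'(z)\Theta^0(z-\bar z)+\phi'(\bar z)\Theta^0(\bar z-z)\big]\,dz\,d\bar z .
\]
By \eqref{eq:Theta} and \eqref{eq:var}, this equals $\eps(c^2\langle\phi,\phi'\rangle_H+o(1))$. As an operator on $H$, the kernel $q_\phi$ has norm at most $\|\phi\|_\infty\|\Theta^0\|_{L^1}\lesssim\eps$. The fourth cumulant of $I_2(q_\phi)$ is $48$ times the trace of the fourth power of the symmetrised kernel. It is thus at most
\[
48\,\|q_\phi\|_{\rm op}^2\|q_\phi\|_{H^{\otimes2}}^2\lesssim\eps^3=o(\eps^2).
\]
The fourth moment theorem now gives the claim for $F_i=\xi(\phi_i)$, jointly with any finite number of variables $\xi(\phi)$. Since these generate $\sigma(\xi)$, the convergence is stable.

\emph{Step 3: general $F$.} Let $F=I_n(\phi^{\otimes n})$. In the product formula for $I_{n-1}(\phi^{\otimes(n-1)})I_2(q_\phi)$, every contraction is $O(\|q_\phi\|_{\rm op})$. Hence
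\[
\cJ_\eps F=nI_{n-1}(\phi^{\otimes(n-1)})\,I_2(q_\phi)+O_p(\eps).
\]
Since $DF=nI_{n-1}(\phi^{\otimes(n-1)})\phi$, Step 2 proves the claim for linear combinations of such $F$. These are dense for the norm $\sum_n2^n\|F_n\|_2$. For this norm, the maps $F\mapsto\eps^{-1/2}\cJ_\eps F$ and $F\mapsto\tilde\xi(DF)$ are bounded into $L^2(\Omega)$, uniformly in $\eps$. The general case follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|h_\eps-h|\le|Z_\eps-Z|(Z_\eps^{-1}+Z^{-1})$, part (i) follows from \eqref{eq:rough} and Lemmas~\ref{lem:layer} and~\ref{lem:neg}.

For (ii), put
\[
V_\eps(z)=\cJ_\eps Z(z)+\int Z(z,(0,y))\,Y_\eps^*(0,y)\,u_0(dy).
\]
By Lemma~\ref{lem:Z}, \eqref{eq:J} and H\"older's inequality, $\eps^{-1/2}V_\eps$ satisfies \eqref{eq:reg}. It is therefore bounded in $L^p(\Omega;C(\fK))$ and tight in $C(\fK)$.

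For fixed $z$, the map $y\mapsto Z(z,(0,y))$ belongs to $L^1(u_0;L^4(\Omega))$. It can be approximated in that space by step functions with random coefficients. Since $\eps^{-1/2}Y_\eps^*=O_p(1)$, the resulting error in $\eps^{-1/2}V_\eps(z)$ is small in $L^2(\Omega)$, uniformly in $\eps$. Proposition~\ref{prop:noise} thus identifies the finite-dimensional limits. We conclude that $\eps^{-1/2}V_\eps\to Zw$ stably in $C(\fK)$, jointly with the values of $\eps^{-1/2}Y_\eps$. Since $Z^{-1}$ is $\xi$-measurable and $\sup_\fK Z^{-1}=O_p(1)$, the assertions of (ii) hold for $\eps^{-1/2}V_\eps/Z$.

It remains to bound
\[
r_\eps=h_\eps-h-Y_\eps-V_\eps/Z .
\]
Taylor's formula, \eqref{eq:rough} and Lemma~\ref{lem:neg} give $h_\eps-h=(Z_\eps-Z)/Z+O_p(\eps)$. Integrating \eqref{eq:expansion} against $u_0$ then shows that $r_\eps(z)=O_p(\eps^{5/8})$. On the other hand, each of the four terms in $r_\eps$ has increments $O_p(|z-\bar z|^{1/2})$; for $Y_\eps$ this follows from \eqref{eq:DK}. Interpolating between these bounds gives
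\[
r_\eps(z)-r_\eps(\bar z)=O_p(\eps^{3/5}|z-\bar z|^{1/50}).
\]
By Kolmogorov's criterion, $\sup_\fK|r_\eps|=O_p(\eps^{3/5})$. This proves (ii), with \eqref{eq:second} following by uniform integrability.

By (ii), $\sup_\fK|h_\eps-h|=\sup_\fK|Y_\eps|+O_p(\eps^{1/2})$. The field $\eps^{-1/2}Y_\eps$ satisfies the hypotheses of Lemma~\ref{lem:sup}, by \eqref{eq:DK}, \eqref{eq:var} and \eqref{eq:decor}. This proves (iii).
\end{proof}

\section{Coupling the Noises and Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

The function $R$ is even and has integral $1$. So $|1-\widehat R|\lesssim1\wedge(\omega^2+k^2)$, and we may fix $\Lambda$ with $|1-\widehat R|\le\Lambda(1-\widehat\varphi)$. Define operators on $H$ by
\[
Q_1f=\Lambda(f-\varphi_\eps*f),\qquad Q_2f=Q_1f+R_\eps*f-f .
\]
For $i=1,2$,
\begin{equation}\label{eq:Q}
0\le\langle f,Q_if\rangle_H\le2\langle f,Q_1f\rangle_H=\Lambda\int\varphi_\eps(b)\|\Delta_bf\|_H^2\,db .
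\end{equation}
Let $\eta_1,\eta_2$ be centred Gaussian fields with covariances $Q_1,Q_2$, independent of each other and of $\xi$. Their range of dependence in time is at most $\eps^2$. By construction,
\[
\xi_\eps+\eta_1\ \overset{\rm law}=\ \xi+\eta_2 .
\]

For a centred Gaussian field $\eta$ with bounded covariance operator, define $I_n^\eta$ by $I_n^\eta(f^{\otimes n})={:}\eta(f)^n{:}$, symmetry, linearity and continuity. Let $W_1(z,z')$ and $W_2(z,z')$ be $\sum_nI_n^\eta(g_n)$ for $\eta=\xi_\eps+\eta_1$ and $\eta=\xi+\eta_2$ respectively. Let $W_i(z)$ be their integrals against $u_0$, and set
\[
\tilde h_i=\log(W_i\vee\eps).
\]
The fields $\tilde h_1$ and $\tilde h_2$ have the same law.

\begin{prop}\label{prop:coupling}
On $\fK$, the fields $e^{\pm\tilde h_1}$ satisfy \eqref{eq:reg}, and
\[
\tilde h_1-h_\eps=O_p(\eps^{1/2}),\qquad\E[\tilde h_1-h_\eps\,|\,\xi]=O_p(\eps).
\]
The same holds with $(\tilde h_2,h)$ in place of $(\tilde h_1,h_\eps)$. The constants depend on $u_0$ only as in Lemma~\ref{lem:neg}.
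\end{prop}

\begin{proof}
Let $\mathcal C_0$ be the covariance operator of $\xi_\eps$, and let $\mathcal C=\mathcal C_0+Q_1$. These are non-negative Fourier multipliers, bounded uniformly in $\eps$. By Lemma~\ref{lem:Z} and hypercontractivity, $W_1$ satisfies \eqref{eq:reg}.

The binomial formula for Wick powers gives $\E[W_1|\xi]=U_\eps$. Write $Z(z)=\sum_nI_n(f_n)$ with $f_n\in H^{\otimes n}$ symmetric. By orthogonality, the $n$th chaos component of $W_1-U_\eps$ has second moment
\[
n!\,\langle f_n,(\mathcal C^{\otimes n}-\mathcal C_0^{\otimes n})f_n\rangle
\le C^nn\,n!\,\langle f_n,(Q_1\otimes\mathrm{Id})f_n\rangle
=C^n\,\E\langle DI_n(f_n),Q_1DI_n(f_n)\rangle_H .
\]
The inequality follows by telescoping the product of multipliers. By \eqref{eq:Q} and Lemma~\ref{lem:Z}, $W_1-U_\eps=\cO(\eps^{1/2})$. Together with \eqref{eq:rough}, this gives
\begin{equation}\label{eq:W}
W_1-Z_\eps=O_p(\eps^{1/2}),\qquad\E[W_1-Z_\eps\,|\,\xi]=O_p(\eps).
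\end{equation}
By Lemma~\ref{lem:neg}, the event $\{|W_1-Z_\eps|>Z_\eps/2\}\cup\{Z_\eps<2\eps\}$ has probability $O(\eps^N)$ for every $N$. On this event we use $\eps\le e^{\tilde h_1}\le1+|W_1|$. Off it, $e^{\tilde h_1}=W_1\ge Z_\eps/2$. It follows that $e^{\pm\tilde h_1}=O_p(1)$ and
\[
\tilde h_1-h_\eps=(W_1-Z_\eps)/Z_\eps+O_p(\eps).
\]
The increment bounds follow from those of $W_1$ by H\"older's inequality, and the remaining claims follow from \eqref{eq:W}. For $W_2$ the proof is the same, with $\mathcal C_0=\mathrm{Id}$, with $Q_2$ in place of $Q_1$, and with $\E[W_2|\xi]=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Write $\mu=(\mu_1,\dots,\mu_k)$. By Jensen's inequality, all exponential moments of $\mu(h_\eps)$ and $\mu(\tilde h_1)$ are bounded. Taylor's formula and Proposition~\ref{prop:coupling} give
\[
f(\mu(\tilde h_1))-f(\mu(h_\eps))=\nabla f(\mu(h_\eps))\cdot\mu(\tilde h_1-h_\eps)+O_p(\eps).
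\]
Conditioning on $\xi$ shows that the right-hand side has expectation $O(\eps)$. The same holds for $\tilde h_2$ and $h$. Since $\tilde h_1$ and $\tilde h_2$ have the same law, the upper bound follows.

For optimality, let $\rho\ge0$, $u_0=dy$ and $t=t_0$. Then $\E e^{h(s,x)}=1$ and $\E e^{h_\eps(s,x)}=\bE e^{X_s}=:m(s)$. Write $X_{2t}=X^{(1)}+X^{(2)}+X^\times$. Here $X^{(1)},X^{(2)}$ are the independent copies of $X_t$ coming from $[0,t]$ and $[t,2t]$, and
\[
X^\times=\iint_{u<t<s}R_\eps^\circ(s-u,B_s-B_u)\,du\,ds .
\]
We have $|X^\times|\le C\eps$ and $\bE X^\times=\gamma\eps+O(\eps^2)$, where $\gamma=\int sR(s,y)P(s,y)\,ds\,dy>0$.

The variable $X^\times$ depends only on the increments in $J=[t-\eps^2,t+\eps^2]$. Delete from $X^{(1)}+X^{(2)}$ the pairs $(u,s)$ for which $[u,s]$ meets $J$, and also the term $-v(B_{t+\eps^2}-B_{t-\eps^2})$. What remains is independent of $X^\times$, and the deleted part is at most $C\eps+C|B_{t+\eps^2}-B_{t-\eps^2}|$ in absolute value. By the moment bounds of Lemma~\ref{lem:bridge},
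\[
m(2t)=\bE\big[e^{X^{(1)}+X^{(2)}}(1+X^\times)\big]+O(\eps^2)=m(t)^2\big(1+\gamma\eps+O(\eps^2)\big).
\]
The ratio $m(2t)/m(t)^2$ does not depend on $C_\eps$. So $m(t)$ and $m(2t)$ cannot both be $1+o(\eps)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:long}}\label{sec:long}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Multiplying $u_0$ by a constant does not change $\fe_\eps$, so we take it to be a probability measure on $\T$. Write $t=ns$ with $n=\lfloor t\rfloor$ and $s\in[1,2)$. For $1\le j\le n$, define on $\T^2$
\[
\alpha_j(x,y)=\log\sum_{k\in\mathbb Z}Z\big((js,x),((j-1)s,y+k)\big).
\]
Define $\alpha_j^\eps$ in the same way from $Z_\eps$. Define $\alpha_j^1,\alpha_j^2$ from $W_1,W_2$, with $\log(\cdot\vee\eps)$ in place of $\log$.

We use the notation of Appendix~\ref{app:cov}, with $\nu=u_0\otimes\mathrm{Leb}^{\otimes(n-1)}\otimes\delta_x$. The Markov property in \eqref{eq:FK} gives $h_\eps(t,x)=\cH(\alpha^\eps)$. Letting $\eps\to0$ gives $h(t,x)=\cH(\alpha)$.

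Apply the preceding sections with $t_0=1$, $T=2$ and the initial data $\sum_k\delta_{y+k}$. The constants are uniform in $y$. The laws of the four fundamental solutions are invariant under $(z,z')\mapsto(-z',-z)$, so the increment bounds hold in $y$ as well as in $x$. Let $M_j$ be the sum of the supremum norms of $\alpha_j,\alpha_j^\eps,\alpha_j^1,\alpha_j^2$. By Kolmogorov's criterion, $e^{M_j}=O_p(1)$. Moreover, $M_j$ depends only on $(\xi,\eta_1,\eta_2)$ at times in $[(j-1)s-\eps^2,js+\eps^2]$. So the $M_j$ with even $j$ are independent, and Lemma~\ref{lem:cov} applies to all convex combinations of the four sequences.

\emph{Step 1: the mean.} Put $r_j=\alpha_j^1-\alpha_j^\eps$. By Taylor's formula,
\[
\cH(\alpha^1)-\cH(\alpha^\eps)=\sum_j\langle r_j\rangle_{\alpha^\eps}+\int_0^1(1-\theta)\sum_{i,j}\Cov_{\alpha^\eps+\theta r}(r_i,r_j)\,d\theta .
\]
The measure $\langle\cdot\rangle_{\alpha^\eps}$ is $\xi$-measurable. When taking the expectation of the first sum, we may therefore replace $r_j$ by $\E[r_j|\xi]$. By Proposition~\ref{prop:coupling} and Lemma~\ref{lem:cov}, both terms have expectation $O(n\eps)$. In the same way, $\E\cH(\alpha^2)-\E\cH(\alpha)=O(n\eps)$. The sequences $\alpha^1$ and $\alpha^2$ have the same law, so $|\E\,\fe_\eps(t,x)|\lesssim\eps t$.

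\emph{Step 2: the fluctuations.} Put $d_j=\alpha_j^\eps-\alpha_j$. By Theorem~\ref{thm:main}(i), $d_j(x,y)=O_p(\eps^{1/2})$. Also
\[
\fe_\eps(t,x)=\int_0^1\sum_j\langle d_j\rangle_{\alpha+\theta d}\,d\theta .
\]
This is a function of the independent restrictions of $\xi$ to the intervals $[(i-1)s,is)$, $0\le i\le n+1$. Resample the $i$th of these, and mark the new objects by a bar. Add the norms of $\bar\alpha_j,\bar\alpha_j^\eps$ to $M_j$, which preserves its properties. With $\beta=\alpha+\theta d$, we have $(\bar d_j,\bar\beta_j)=(d_j,\beta_j)$ unless $|j-i|\le1$. Hence
\begin{align*}
\sum_j\langle d_j\rangle_\beta-\sum_j\langle\bar d_j\rangle_{\bar\beta}
={}&\sum_{|j-i|\le1}\langle d_j-\bar d_j\rangle_\beta\\
&+\int_0^1\sum_j\sum_{|l-i|\le1}\Cov_{\bar\beta+\theta'(\beta-\bar\beta)}(\bar d_j,\beta_l-\bar\beta_l)\,d\theta' .
\end{align*}
By Lemma~\ref{lem:cov} this is $O_p(\eps^{1/2})$, uniformly in $i$, $n$ and $\theta$. So when the $n+2$ pieces of noise are revealed in turn, each martingale difference of $\fe_\eps(t,x)$ is $O_p(\eps^{1/2})$. Burkholder's inequality gives the bound $C\sqrt{\eps t}$.

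\emph{Step 3: spatial increments.} Let $x\ne x'$, and replace the last factor of $\nu$ by $\frac12(\delta_x+\delta_{x'})$. Let $\iota,\iota'$ be the indicators of $\{x_n=x\}$ and $\{x_n=x'\}$, and let $\beta=\alpha+\theta d$. Differentiating $\log\langle\iota\rangle_\beta-\log\langle\iota'\rangle_\beta$ in $\theta$ gives
\[
\fe_\eps(t,x)-\fe_\eps(t,x')=\int_0^1\sum_j\Big(\frac{\Cov_\beta(d_j,\iota)}{\langle\iota\rangle_\beta}-\frac{\Cov_\beta(d_j,\iota')}{\langle\iota'\rangle_\beta}\Big)\,d\theta .
\]
Both denominators are at least $\frac12e^{-2M_n}$. By Lemma~\ref{lem:cov}, the $j$th term has $L^p$ norm at most $C\eps^{1/2}e^{-(n-j)/C}$. Summing over $j$ completes the proof.
\end{proof}

\appendix

\section{The Supremum of a Rapidly Decorrelating Gaussian Field}

\begin{lemma}\label{lem:sup}
Let $G_\eps$ be continuous centred Gaussian fields on $\fK$ with constant variance $\sigma_\eps^2\to\sigma^2>0$. Suppose that, whenever $|z-\bar z|\le\frac12$,
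\[
\E|G_\eps(z)-G_\eps(\bar z)|^2\lesssim|z-\bar z|/\eps,\qquad|\E\,G_\eps(z)G_\eps(\bar z)|\lesssim(\eps/|z-\bar z|)^{1/2}.
\]
Then $\sup_\fK|G_\eps|/\sqrt{\log(1/\eps)}\to\sqrt6\,\sigma$ in every $L^p(\Omega)$.
\end{lemma}

\begin{proof}
By Gaussian concentration, the supremum differs from its mean by $O_p(1)$. It suffices to treat the mean.

Cover $\fK$ by $O(\eps^{-3})$ parabolic boxes of size $\eps$. By Dudley's entropy bound, the supremum over each box has bounded mean. Concentration and a union bound give
\[
\mathbb P\big(\sup\nolimits_\fK|G_\eps|>C+r\big)\le C\eps^{-3}e^{-r^2/2\sigma_\eps^2},
\]
and hence the upper bound.

For the lower bound, fix a large $A$. In a box of diameter at most $\frac12$, choose $N\asymp(A\eps)^{-3}$ points at mutual distance at least $A\eps$. The increments of $G_\eps$ between these points have variance at least $2(\sigma_\eps^2-CA^{-1/2})$. The Sudakov--Fernique comparison with independent Gaussians gives
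\[
\E\sup\nolimits_\fK G_\eps\ge(1-o(1))\,(\sigma^2-CA^{-1/2})^{1/2}\sqrt{2\log N}.
\]
Let $\eps\to0$ and then $A\to\infty$.
\end{proof}

\section{Decay of Correlations Along the Polymer}\label{app:cov}

Let $\nu$ be a product of probability measures on $\T^{n+1}$, with coordinates $x_0,\dots,x_n$. A function on $\T^2$ carrying the index $j$ is evaluated at $(x_j,x_{j-1})$. For bounded functions $\beta=(\beta_1,\dots,\beta_n)$, set
\[
\cH(\beta)=\log\int e^{\sum_j\beta_j}\,d\nu .
\]
We write $\langle\cdot\rangle_\beta$ and $\Cov_\beta$ for the mean and covariance under $e^{\sum_j\beta_j-\cH(\beta)}\nu$.

\begin{lemma}\label{lem:cov}
Let $\beta$ be random with $\|\beta_j\|_\infty\le M_j$. Suppose that $e^{M_j}=O_p(1)$ uniformly in $j$, and that the $M_j$ with even $j$ are independent. Let $f,g$ be random functions on $\T^2$ with $f(x,y)=O_p(\delta)$ and $g(x,y)=O_p(\delta')$ uniformly. Then, uniformly in $n$, $\nu$, $i$ and $j$,
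\[
\|\langle f_i\rangle_\beta\|_p\le C_p\delta,\qquad\|\Cov_\beta(f_i,g_j)\|_p\le C_p\,\delta\delta'e^{-|i-j|/C_p}.
\]
No independence between $\beta$, $f$ and $g$ is required.
\end{lemma}

\begin{proof}
Put $M_0=M_{n+1}=0$. Given all other coordinates, the law of $(x_j,x_{j-1})$ has density at most $e^{2(M_{j-1}+M_j+M_{j+1})}$ with respect to its law under $\nu$. Its conditional second moment of $f_j$ is thus at most $|f|_j^2$, where
\[
|f|_j=e^{M_{j-1}+M_j+M_{j+1}}\|f_j\|_{L^2(\nu)}.
\]
By the H\"older and Minkowski inequalities, $|f|_j=O_p(\delta)$. This proves the first bound, and the second when $|i-j|\le1$.

Let $j\ge i+2$. Under $\langle\cdot\rangle_\beta$ the coordinates form a Markov chain. The transition kernel from $x_{l-1}$ to $x_l$ is proportional to $e^{\beta_l(x_l,x_{l-1})}\gamma_l(dx_l)$, for a probability measure $\gamma_l$ not depending on $x_{l-1}$. It therefore dominates $e^{-2M_l}\gamma_l$, and contracts oscillations by the factor $1-e^{-2M_l}$. The conditional mean of $g_j$ given $x_0,\dots,x_{j-2}$ is a function of $x_{j-2}$ bounded by $|g|_j$. Conditioning further, down to $x_i$, gives
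\[
|\Cov_\beta(f_i,g_j)|\le2\,|f|_i\,|g|_j\prod_{i<l\le j-2}(1-e^{-2M_l}).
\]
For $q\ge1$, Jensen's inequality gives $\E(1-e^{-2M_l})^q\le1-1/\E e^{2M_l}$, which is bounded away from $1$. Keeping only the even $l$, we see that the product decays exponentially in $j-i$ in every $L^q(\Omega)$. H\"older's inequality concludes the proof.
\end{proof}

\begin{thebibliography}{GHS}
\bibitem[AT]{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem[AKQ]{AKQ} T.~Alberts, K.~Khanin and J.~Quastel. The continuum directed random polymer. \emph{J. Stat. Phys.} 154 (2014).
\bibitem[BG]{BG} L.~Bertini and G.~Giacomin. Stochastic Burgers and KPZ equations from particle systems. \emph{Comm. Math. Phys.} 183 (1997).
\bibitem[CH]{CH} P.~Carmona and Y.~Hu. On the partition function of a directed polymer in a Gaussian random environment. \emph{Probab. Theory Related Fields} 124 (2002).
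\bibitem[DG]{DG} A.~M. Davie and J.~G. Gaines. Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations. \emph{Math. Comp.} 70 (2001).
\bibitem[GHS]{GHS} M.~Gerencs\'er, Y.-S. Hsu and R.~Steele. The sharp rate of probabilistically strong convergence to the KPZ equation. arXiv:2609.02755.
\bibitem[GK]{GK} Y.~Gu and T.~Komorowski. KPZ on torus: Gaussian fluctuations. arXiv:2104.13540.
\bibitem[GT]{GT} Y.~Gu and L.-C. Tsai. Another look into the Wong--Zakai theorem for stochastic heat equation. \emph{Ann. Appl. Probab.} 29 (2019). arXiv:1801.09164.
\bibitem[GIP]{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} 3 (2015).
\bibitem[H13]{H13} M.~Hairer. Solving the KPZ equation. \emph{Ann. of Math.} 178 (2013).
\bibitem[H14]{H14} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014).
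\bibitem[H25]{H25} M.~Hairer. Renormalisation in the presence of variance blowup. \emph{Ann. Probab.} 53 (2025).
\bibitem[HL]{HL} M.~Hairer and C.~Labb\'e. Multiplicative stochastic heat equations on the whole space. \emph{J. Eur. Math. Soc.} 20 (2018).
\bibitem[HP]{HP} M.~Hairer and \'E.~Pardoux. A Wong--Zakai theorem for stochastic PDEs. \emph{J. Math. Soc. Japan} 67 (2015).
\bibitem[HS]{HS} M.~Hairer and H.~Shen. A central limit theorem for the KPZ equation. \emph{Ann. Probab.} 45 (2017).
\bibitem[HJW]{HJW} J.~Hong, D.~Jin and X.~Wang. Asymptotic error distribution of numerical methods for parabolic SPDEs with multiplicative noise. arXiv:2511.05251.
\bibitem[Led]{Led} M.~Ledoux. Isoperimetry and Gaussian analysis. In \emph{Lecture Notes in Math.} 1648. Springer, 1996.
\bibitem[MF]{MF} G.~R. Moreno Flores. On the (strict) positivity of solutions of the stochastic heat equation. \emph{Ann. Probab.} 42 (2014).
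\bibitem[Nua]{Nua} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.
\bibitem[NP]{NP} D.~Nualart and G.~Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005).
\bibitem[PT]{PT} G.~Peccati and C.~A. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XXXVIII}. Springer, 2005.
\bibitem[Ros]{Ros} T.~C. Rosati. Synchronization for KPZ. arXiv:1907.06278.
\end{thebibliography}

\end{document}
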